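\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the asymptotic form\\ of a conjecture of Szemer\'edi and Petruska}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the largest cliques of a $3$-uniform hypergraph on $n$ vertices have size $n-m$ and that no vertex lies in all of them. Szemer\'edi and Petruska conjectured that $n\le\binom{m+2}{2}$. K\'ezdy and Lehel proved this up to an error of order $m^{5/3}$.

We give a short, self-contained proof of the stronger bound $n\le\binom{m+2}{2}+m-1$. It consists of one greedy selection followed by the skew version of Bollob\'as's theorem. The same argument determines, for every fixed $r$, the asymptotic maximum order of an $r$-uniform $\tau$-critical hypergraph.
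\end{abstract}

\section{Introduction}
\label{Introduction}

Let $\mathcal N=\{N_1,\ldots,N_\ell\}$ be a family of $k$-element sets, $k\ge 3$, whose union $V$ has $n$ elements, and write $m=n-k$. As in \cite{KL}, the family is called an \emph{$(n,m)$-structure} when the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item\label{Empty} No element belongs to all members of $\mathcal N$, and $\mathcal N$ is minimal with this property.
\item\label{Clique} Every subset of $V$ with more than $k$ elements has a $3$-subset that lies in no member of $\mathcal N$.
\end{enumerate}
The next conjecture dates from a 1972 paper of Szemer\'edi and Petruska \cite{SP}.

\begin{conjecture}\label{SPConjecture}
If an $(n,m)$-structure exists, then $n\le\binom{m+2}{2}$.
\end{conjecture}

Their own example attains this value. For $m\ge3$, take a set $G$ of size $m+1$ and a set $A$ consisting of one new element $a_p$ for each pair $p\subset G$. The sets $(A\setminus\{a_p\})\cup p$ form an $(n,m)$-structure with $n=\binom{m+1}{2}+m+1=\binom{m+2}{2}$.

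The upper bound $8m^2+3m$ of \cite{SP} was lowered to $2m^2+m$ by Gy\'arf\'as, Lehel and Tuza \cite{GLT}, and then to $\frac34m^2+m+1$ by Tuza (see \cite{JKP,KL}). The conjecture is known for $m\le4$ \cite{JKL}. K\'ezdy and Lehel \cite{KL} obtained the correct leading term by proving
\begin{equation}\label{KLbound}
n\le\binom{m+2}{2}+6m^{5/3}+3m^{4/3}+9m-3 .
\end{equation}
We prove (Theorem \ref{maintheorem}) that
\[
n\le\binom{m+2}{2}+m-1 .
\]
This implies \eqref{KLbound} for every $m\ge1$. It does not settle Conjecture \ref{SPConjecture} itself, from which it differs by $m-1$.

The problem can also be posed in terms of transversals \cite{GLT,KL2}. A \emph{transversal} of a hypergraph $H$ is a vertex set meeting every edge, and $\tau(H)$ is the least size of a transversal. We call $H$ \emph{$\tau$-critical} if it has no isolated vertex and deleting any edge lowers $\tau$. Gy\'arf\'as, Lehel and Tuza \cite{GLT} constructed $r$-uniform $\tau$-critical hypergraphs with $\tau=t$ and
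\[
\binom{t+r-2}{r-1}+t+r-2
\]
vertices. Whether this is the maximum for $t\ge r$, exactly or at least asymptotically, was asked in \cite{GLT} and \cite[Problem 18]{Tuza}; see \cite{KL2}. Our proof does not depend on the edges having size three, and it gives the following.

\begin{theorem}\label{critical}
Let $r\ge2$ and $t\ge 1$. An $r$-uniform $\tau$-critical hypergraph with transversal number $t$ has at most $\binom{t+r-1}{r-1}+t-1$ vertices.
\end{theorem}

Hence, for fixed $r\ge3$, the maximum order is $t^{r-1}/(r-1)!+O(t^{r-2})$, and the construction is asymptotically optimal. To our knowledge this is new for $r\ge4$. The opposite range, $t\le r+1$ with $r\to\infty$, was recently resolved asymptotically by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS}.

Several ingredients come from earlier work. Szemer\'edi and Petruska \cite{SP} exchanged vertices one at a time and used \ref{Clique} to find a new pair at each step. Jobson, K\'ezdy and Pervenecki \cite{JKP} proposed counting such pairs by the skew Bollob\'as theorem, with modified complements of the $N_i$ as their partners. That plan was carried through in \cite{KL}. Comparing each set with the union of its predecessors is familiar from the proof of Hajnal's lemma on the maximum cliques of a graph \cite{Hajnal}.

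The new ingredient is the selection rule. Much of \cite{KL} deals with one obstacle: a selected pair may meet a complement only in a vertex that has been exchanged away. We allow single vertices to be selected as well as pairs, and we always select a \emph{smallest} available set. Whenever the obstacle occurs, the other vertex of the offending pair is available by itself, so a single vertex is selected at that step. Single vertices and pairs are then counted separately. This replaces the kernels, promotion, advancement and conflict digraph of \cite{KL}.

Section \ref{decomposition} passes to complements and splits the vertex set into parts. Section \ref{selection} describes the selection. Section \ref{Skew} counts the selected sets and concludes the proofs.

\section{The decomposition}
\label{decomposition}

We start with the usual translation into transversals.

\begin{lemma}\label{complement}
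Let $\mathcal N$ be an $(n,m)$-structure, and let $H$ be the hypergraph on $V$ whose edges are the $3$-sets lying in no member of $\mathcal N$. Then $\tau(H)=m\ge1$, and the sets $V\setminus N_i$ are minimum transversals of $H$ whose union is $V$.
\end{lemma}

\begin{proof}
No edge lies in $N_i$, so the $m$-set $V\setminus N_i$ is a transversal. If $M\subseteq V$ and $|M|<m$, then $V\setminus M$ contains an edge by \ref{Clique}. Thus $\tau(H)=m$. By \ref{Empty}, the sets $V\setminus N_i$ cover $V$; in particular $m\geq 1$.
\end{proof}

From now on, $H$ is any finite hypergraph whose edges are nonempty and have at most $r$ vertices, with $\tau(H)=m\ge1$. Let $T_1,\ldots,T_\ell$ be minimum transversals of $H$, listed in any order, and put
\[
A_i=T_i\setminus(T_1\cup\cdots\cup T_{i-1}).
\]
The sets $A_i$ partition the union of the $T_i$, and $A_1=T_1$. Therefore
\begin{equation}\label{partition}
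|T_1\cup\cdots\cup T_\ell|=m+\sum_{i=2}^{\ell}|A_i| .
\end{equation}

\section{Selection of small sets}
\label{selection}

\begin{definition}
Let $2\le i\le\ell$ and let $M$ be a set of vertices. An \emph{$(i,M)$-candidate} is a set of vertices that is disjoint from $M$ and meets each of $T_1,\ldots,T_{i-1}$.
\end{definition}

A candidate meets $T_1$, so it is nonempty.

\begin{lemma}\label{shrink}
Let $2\le i\le \ell$ and $M\supseteq T_i\setminus A_i$.
\begin{enumerate}[label=(\alph*)]
\item\label{smaller} If a set $q$ is disjoint from $M$ and meets each of $T_1,\ldots,T_i$, then some $(i,M)$-candidate has fewer than $|q|$ vertices.
\item\label{exists} If $|M|<m$, then some $(i,M)$-candidate has at most $r-1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{smaller} The set $q$ meets $T_i$ but misses $T_i\setminus A_i$, so it meets $A_i$. Since $A_i$ is disjoint from $T_1,\ldots,T_{i-1}$, the smaller set $q\setminus A_i$ still meets each of them. It is therefore an $(i,M)$-candidate.

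\ref{exists} As $|M|<\tau(H)$, some edge is disjoint from $M$. This edge meets every transversal, so \ref{smaller} applies to it.
\end{proof}

We now run the following procedure for $i=\ell,\ell-1,\ldots,2$, in this decreasing order.

\begin{quote}
\textsc{Stage $i$.} Start with $M=T_i\setminus A_i$. As long as $|M|<m$, choose an $(i,M)$-candidate $p$ of smallest size, record $(p,M)$, and then add one vertex of $p$ to $M$.
\end{quote}

By Lemma \ref{shrink}\ref{exists}, the choice is always possible and $1\le|p|\le r-1$. In stage $i$ the size of $M$ grows from $m-|A_i|$ to $m$, by one at each step. So this stage makes exactly $|A_i|$ records.

Let $\mathcal F_s$ be the sequence of all records $(p,M)$ with $|p|=s$, in the order in which they were made. Then \eqref{partition} becomes
\begin{equation}\label{count}
|T_1\cup\cdots\cup T_\ell|=m+\sum_{s=1}^{r-1}|\mathcal F_s| .
\end{equation}

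\section{Skew cross-intersecting systems}
\label{Skew}

A sequence $(p_1,M_1),\ldots,(p_h,M_h)$ of pairs of finite sets is a \emph{skew $(s,b)$-system} if $|p_i|=s$, $|M_i|\le b$ and $p_i\cap M_i=\varnothing$ for all $i$, while $p_i\cap M_j\ne\varnothing$ for all $i<j$. The next theorem is the skew form of Bollob\'as's theorem \cite{Bollobas}, due to Frankl \cite{Frankl} and Kalai \cite{Kalai}. For completeness we include a standard proof, a variant of Lov\'asz's general position argument (see \cite{BF}).

\begin{theorem}\label{SkewBollobas}
A skew $(s,b)$-system has at most $\binom{b+s}{s}$ terms.
\end{theorem}

\begin{proof}
Regard the elements as distinct real numbers. For a real polynomial $f$ of degree at most $b$, put $F_i(f)=\prod_{v\in p_i}f(v)$. This is a homogeneous polynomial of degree $s$ in the $b+1$ coefficients of $f$, and such polynomials form a space of dimension $\binom{b+s}{s}$. With $f_j(x)=\prod_{v\in M_j}(x-v)$, we have $F_i(f_j)=0$ exactly when $p_i$ meets $M_j$. The matrix $(F_i(f_j))$ is thus triangular with nonzero diagonal, so $F_1,\ldots,F_h$ are linearly independent.
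\end{proof}

\begin{theorem}\label{SkewSystem}
Each $\mathcal F_s$ is a skew $(s,m-1)$-system.
\end{theorem}

\begin{proof}
Every record $(p,M)$ satisfies $|M|\le m-1$ and $p\cap M=\varnothing$. Let $(q,L)$ precede $(p,M)$ in $\mathcal F_s$, and let $i$ be the stage at which $(p,M)$ was recorded. We have to show that $q$ meets $M$.

If $(q,L)$ was also recorded at stage $i$, then the vertex of $q$ added at that step belongs to $M$.

Otherwise $(q,L)$ was recorded at a stage $j>i$, so $q$ meets each of $T_1,\ldots,T_i$. If $q$ were disjoint from $M$, then Lemma \ref{shrink}\ref{smaller} would give an $(i,M)$-candidate with fewer than $|q|=|p|$ vertices. This contradicts the choice of $p$.
\end{proof}

Applying Theorems \ref{SkewBollobas} and \ref{SkewSystem} to \eqref{count}, we obtain
\begin{equation}\label{union}
|T_1\cup\cdots\cup T_\ell|\le m+\sum_{s=1}^{r-1}\binom{m-1+s}{s}=\binom{m+r-1}{r-1}+m-1 .
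\end{equation}
Both results announced in the introduction follow.

\begin{proof}[Proof of Theorem \ref{critical}]
Let $H$ be the hypergraph and $v$ one of its vertices. Choose an edge $e$ containing $v$. By criticality, some set of $t-1$ vertices meets all edges other than $e$. Adding $v$ to this set gives a minimum transversal of $H$. So the minimum transversals cover all vertices, and \eqref{union} with $m=t$ is the stated bound.
\end{proof}

\begin{theorem}\label{maintheorem}
If an $(n,m)$-structure exists, then
\[
n\le\binom{m+2}{2}+m-1 .
\]
In particular, \eqref{KLbound} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{complement}, we may apply \eqref{union} with $r=3$ and $T_i=V\setminus N_i$, and its left side is then $n$. Inequality \eqref{KLbound} follows because $m-1\le 9m-3$ for $m\ge1$.
\end{proof}

\end{document}
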